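\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Interior analyticity for kinetic equations]{Interior analyticity for the nonlinear BGK and radiative transfer equations in convex domains}
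\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density, velocity and temperature of a stationary solution of the nonlinear BGK equation are real analytic inside any bounded convex domain. The wall data are only measurable and no smallness is assumed. We also treat radiative equilibrium with temperature dependent absorption, and the time dependent BGK equation.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex open set. Our subject is the interior regularity of solutions to the stationary BGK equation
\begin{equation}\label{BGK}
v\cdot\nabla_xF=\nu\,(G-F),\qquad x\in\Omega,\quad v\in\R^d .
\end{equation}
Here $F(x,v)\ge0$ is the distribution function of a gas, whose density, bulk velocity and temperature are defined by
\[
\rho=\int F\,dv,\quad \rho u=\int vF\,dv,\quad
\rho\Theta=\int(v-u)\otimes(v-u)F\,dv,\quad T=\frac{\operatorname{tr}\Theta}{d}.
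\]
The relaxation target and the collision frequency are
\[
G=\frac{\rho\,e^{-\frac12(v-u)\cdot\Sigma^{-1}(v-u)}}{\sqrt{\det(2\pi\Sigma)}},\qquad
\Sigma=(1-\lambda)T\,\mathrm{Id}+\lambda\Theta,\qquad
\nu=\kappa^{-1}\rho^{\gamma_1-\gamma_2}(\rho T)^{\gamma_2},
\]
with $G=0$ where $\rho=0$. The Knudsen number $\kappa>0$ is arbitrary, $0\le\gamma_2\le\gamma_1$, and $-\frac1{d-1}\le\lambda\le1$. For $\lambda=0$ this is the model of \cite{BGK}, and otherwise it is the ellipsoidal model of \cite{Hol}. The physical choice is $\gamma_1=1$.

Let $n(p)$ be the outer normal, which exists for almost every $p\in\p\Omega$. Particles leave the wall with the distribution
\begin{equation}\label{wall}
F(p,v)=\frac{\rho_w(p)}{(2\pi T_w(p))^{d/2}}\exp\Big(-\frac{|v-u_w(p)|^2}{2T_w(p)}\Big),\qquad v\cdot n(p)<0,
\end{equation}
where $T_w$ is measurable and $T_w$, $1/T_w$ are bounded. We allow either of the usual conditions:
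\begin{itemize}
\item[(a)] \emph{in-flow}: $\rho_w$ and $u_w$ are given measurable functions, with $\rho_w>0$ and $\rho_w$, $1/\rho_w$, $u_w$ bounded;
\item[(b)] \emph{diffuse reflection}: $u_w=0$ and $\rho_w=(2\pi/T_w)^{1/2}\int_{v\cdot n>0}F\,v\cdot n\,dv$.
\end{itemize}
Write $v=r\omega$ with $\omega$ in the unit sphere $\Sp$, and let $p=x-\ell\omega$, $\ell>0$, be the point where the backward ray meets the wall. By a solution we mean a function satisfying almost everywhere the integrated form of \eqref{BGK},
\begin{equation}\label{mild}
F(x,v)=F(p,v)\,e^{-\frac1r\int_0^\ell\nu(x-s\omega)ds}
+\frac1r\int_0^\ell(\nu G)(x-s\omega,v)\,e^{-\frac1r\int_0^s\nu(x-s'\omega)ds'}ds .
\end{equation}
The same formula defines the outgoing trace in (b).

There is no diffusion in \eqref{BGK}, and a jump of the wall data travels along the rays into the gas. See \cite{ATAG} for the flow caused by a discontinuous wall temperature. So $F$ is not smooth in general. The question is whether the macroscopic fields inherit any of this roughness.

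For nonlinear kinetic equations without diffusion, the regularity results in the literature on convex domains are of low order. For the cutoff Boltzmann equation near equilibrium, in smooth strictly convex domains, Guo, Kim, Tonon and Trescases \cite{GKTT} proved $C^1$ regularity away from the grazing set. For stationary solutions with a regular wall temperature, Chen and Kim \cite{CK} proved weighted $C^{1,\beta}$ estimates. Related stationary results are in \cite{Chen,CCHS,CHK}, and discontinuities in non-convex domains are studied in \cite{Kim}. Velocity averaging \cite{GLPS} needs no assumption on the wall, but it gives only half a derivative. For the BGK equation, solutions have been constructed on the torus \cite{PP}, in a slab \cite{Ukai,BY}, and near equilibrium in smooth bounded domains \cite{CKP}.

When $\nu$ is constant, the moments of \eqref{mild} solve a weakly singular integral equation whose kernel is smooth off the diagonal, and interior estimates for such equations are classical \cite{Pit,Vai}. This structure is lost when $\nu$ depends on the gas. The unknown is then integrated along segments which reach the wall, and the kernel of the linearized equation contains $F$ itself, so it is as rough as the wall data. We know of no published proof even of interior smoothness of the fields in this case.

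We use the notation $\delta(x)=\dist(x,\p\Omega)$, $D=\operatorname{diam}\Omega$ and $\jap v=(1+|v|^2)^{1/2}$, and $\sigma$ is the surface measure on $\p\Omega$. The dot product is extended bilinearly to $\C^d$. Functions that agree almost everywhere are identified. We write $w\in\cA(\Omega)$ if $w\in C^\infty(\Omega)$ and, for some constant $C$,
\begin{equation}\label{class}
|\p^\alpha w(x)|\le C^{|\alpha|+1}\,\alpha!\;\delta(x)^{-|\alpha|},\qquad x\in\Omega,\quad\alpha\in\mathbb N^d .
\end{equation}
Such a function is real analytic in $\Omega$. Our main result is the following.

\begin{thm}\label{main}
Let $\Omega$ be bounded and convex. Let $F\ge0$, $F\not\equiv0$, be a solution of \eqref{BGK}--\eqref{wall} under condition {\rm(a)} or {\rm(b)}, such that $\jap v^NF$ is bounded for some $N>d+2$. Then $\rho$, $u$, $T$ and all polynomial moments of $F$ belong to $\cA(\Omega)$.
\end{thm}

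The same conclusion holds for a body in radiative equilibrium. The intensity $I(x,\omega,r)$ at frequency $r>0$ and the temperature $T(x)$ satisfy
\begin{equation}\label{RT}
\omega\cdot\nabla_xI=a(T)Q(r)\big(B_r(T)-I\big),\qquad
\int_0^\infty\!\!\int_{\Sp}Q(r)\big(B_r(T)-I\big)\,d\omega\,dr=0,
\end{equation}
again in integrated form. Here $B_r(T)=r^3/(e^{r/T}-1)$, the function $a$ is positive and real analytic on $(0,\infty)$, and $Q$ is positive, bounded and measurable. For the existence theory in smooth convex domains we refer to \cite{JV,DJV}.

\begin{thm}\label{radiative}
Let $\Omega$ be bounded and convex, and let $(I,T)$ solve \eqref{RT} with $0<T_1\le T\le T_2$. Suppose that the incoming intensity is a measurable function $g(p,r)$ with $0\le g\le CB_r(T_2)$. Then $T\in\cA(\Omega)$.
\end{thm}

The next statement shows that the power of $\delta$ in \eqref{class} is optimal and that convexity cannot be dropped.

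\begin{prop}\label{sharp}
Consider \eqref{RT} with $a=Q=1$ and $g=B_r(T_w(p))$, where $T_w$ is measurable and $1\le T_w^4\le2$. In each of the two domains below there is a unique bounded solution, and $1\le T^4\le2$.
\begin{itemize}
\item[(i)] In the box $(-1,1)^{d-1}\times(0,1)$ one can choose $T_w$ so that, for every $j\ge1$, the function $\delta^j|\nabla^jT|$ does not tend to zero at the boundary.
\item[(ii)] In the shell $\{1<|x|<2\}$ one can choose $T_w$ so that $T\notin C^\infty(\Omega)$.
\end{itemize}
\end{prop}

For the evolution problem, the fields become analytic in $x$ instantly.

\begin{thm}\label{evolution}
Let $\Omega$ be any convex open set, with $\delta=\infty$ if $\Omega=\R^d$. Let $F$ solve $\p_tF+v\cdot\nabla_xF=\nu(G-F)$ in integrated form for each $t\in(0,t_*)$, where $t_*<\infty$. Suppose that for some $C_0$ and $N>d+2$:
\begin{itemize}
\item[(i)] $0\le F\le C_0\jap v^{-N}$ and $\rho\ge1/C_0$;
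\item[(ii)] \eqref{wall} holds, where $\rho_w$, $u_w$, $T_w$, $1/T_w$ are measurable in $(t,p)$ and bounded by $C_0$;
\item[(iii)] the initial datum $F_0(x,v)$ is measurable in $x$ and holomorphic in $|\im v|<1/C_0$, where it satisfies $|F_0|\le C_0\jap{\re v}^{-N}$.
\end{itemize}
Then
\[
|\p_x^\alpha(\rho,u,T)(t,x)|\le C^{|\alpha|+1}\,\alpha!\,\min\{t,\delta(x)\}^{-|\alpha|},
\]
where $C$ depends only on $C_0$, $N$, $t_*$ and the parameters of the equation.
\end{thm}

\begin{rem}
Theorems \ref{main} and \ref{radiative} concern a given solution, and the constant in \eqref{class} may depend on it. Under condition (a), solutions exist for arbitrary wall data when $\kappa$ is large, since the equation \eqref{IE} below is then a contraction. Theorem \ref{evolution} allows $F_0$ to be a local Maxwellian with discontinuous parameters. Our arguments use the fact that collisions depend on $F$ through finitely many moments, and they do not cover the Boltzmann collision operator.
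\end{rem}

To prove these results we move $x$ into $\C^d$ while the foot $p$ of each ray stays real. Continuing an integral over a cone with complex vertex and real base is a classical device for elliptic equations, see Hopf \cite{Hopf} and Morrey \cite{Mor}. There one obtains a contraction by working in a small ball. Here we cannot localize. Instead we show that, on a thin complex neighbourhood of the whole domain, the linearized map is close in norm to an operator acting on real traces only. A smoothing correction then makes the square of that operator small.

Section \ref{s2} proves Theorems \ref{main} and \ref{radiative}, assuming the key estimate, Lemma \ref{key}. That lemma is established in Section \ref{s3}. Section \ref{s4} contains the proofs of Proposition \ref{sharp} and Theorem \ref{evolution}.

\section{Proof of the main results}\label{s2}

For $0<\eps<1$ set
\[
\Omega_\eps=\{z=x+iy:\ x\in\Omega,\ |y|<\eps\delta(x)\}.
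\]
Let $\norm\cdot_\eps$ be the supremum norm on $\Omega_\eps$, and let $H_\eps$ be the space of bounded holomorphic (vector valued) functions on $\Omega_\eps$. By Cauchy's inequalities, their restrictions to $\Omega$ belong to $\cA(\Omega)$. When a function on $\Omega$ appears inside $\norm\cdot_\eps$, it is regarded as independent of $y$. For $p\in\p\Omega$ put
\[
\ell(z,p)=\big((z-p)\cdot(z-p)\big)^{1/2},\qquad
\omega(z,p)=\frac{z-p}{\ell(z,p)},\qquad
J(z,p)=\frac{n(p)\cdot(p-z)}{\ell(z,p)^d}.
\]
We begin with the consequences of convexity.

\begin{lem}\label{geom}
Let $x\in\Omega$.
\begin{itemize}
\item[(i)] If $z\in\Omega_\eps$, $p\in\p\Omega$ and $0<\theta\le1$, then $p+\theta(z-p)\in\Omega_\eps$.
\item[(ii)] For small $\eps$, depending only on $d$, the functions $\ell,\omega,J$ are holomorphic in the complex ball $|z-x|<\eps\delta(x)$, and there
\[
\Big|\frac{\ell(z,p)}{\ell(x,p)}-1\Big|+\Big|\frac{J(z,p)}{J(x,p)}-1\Big|+|\omega(z,p)-\omega(x,p)|\le C\eps .
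\]
\item[(iii)] Under the bijection $p\mapsto\omega(x,p)$ we have $d\omega=J(x,p)\,d\sigma(p)$. Each $x'\in\Omega\setminus\{x\}$ is uniquely of the form $p+\theta(x-p)$ with $p\in\p\Omega$ and $0<\theta<1$, and
\begin{equation}\label{polar}
|x-x'|^{1-d}\,dx'=\ell(x,p)J(x,p)\,d\theta\,d\sigma(p).
\end{equation}
The function $\theta_x:x'\mapsto\theta$ is Lipschitz with constant $1/\delta(x)$.
\end{itemize}
\end{lem}

\begin{proof}
On $\overline\Omega$, the function $\delta$ is the infimum of the distances to the supporting hyperplanes. Hence it is concave, and $\delta(p+\theta(x-p))\ge\theta\delta(x)$. This gives (i). For the same reason
\begin{equation}\label{support}
\delta(x)\le n(p)\cdot(p-x)\le|x-p|,
\end{equation}
which gives (ii). The map $p\mapsto\omega(x,p)$ is bi-Lipschitz with Jacobian $J(x,p)$, and \eqref{polar} is the formula for polar coordinates centred at $x$. Finally, $1-\theta_x(x')$ is the Minkowski functional of $\Omega-x$ evaluated at $x'-x$, and $\Omega-x$ contains the ball of radius $\delta(x)$ about the origin.
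\end{proof}

Both stationary problems will be reduced to an equation of the form
\begin{equation}\label{IE}
\begin{split}
m(x)=\int_{\Sp}\int_0^\infty\Big[&\bg(p,\omega,r)\,e^{-q(r)\int_0^\ell\nu(m(x-s\omega))ds}\\
&+q(r)\int_0^\ell(\nu\bG)\big(m(x-s\omega),\omega,r\big)\,e^{-q(r)\int_0^s\nu(m(x-s'\omega))ds'}ds\Big]dr\,d\omega,
\end{split}
\end{equation}
where $p=x-\ell\omega\in\p\Omega$ and the unknown $m$ takes values in a compact convex set $\cK\subset\R^L$. For some $\eta_0>0$, let $\cK_0\subset\C^L$ and $\Sp_0\subset\C^d$ be the open $\eta_0$-neighbourhoods of $\cK$ and $\Sp$. We assume:
\begin{itemize}
\item[(H1)] $\nu$ is holomorphic on $\cK_0$ and positive on $\cK$, and $q\ge0$ is measurable.
\item[(H2)] The $\C^L$-valued functions $\bG(\xi,\omega,r)$ and $\bg(p,\omega,r)$ are measurable, and holomorphic in $\xi\in\cK_0$ and $\omega\in\Sp_0$. Moreover $|\bG|+|\bg|\le\Lambda(r)$, where $\int_0^\infty(1+q)\Lambda\,dr<\infty$.
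\end{itemize}
After decreasing $\eta_0$, we have on $\cK_0$
\[
|\nu|+|D\nu|\le C,\qquad|\nu|\ge c,\qquad|\arg\nu|\le\pi/6,\qquad|D_\xi\bG|\le C\Lambda .
\]
Fix $\eps_0>0$ such that $\omega(z,p)\in\Sp_0$ and $|\arg\ell(z,p)|\le\pi/6$ whenever $|z-x|<\eps_0\delta(x)$.

Let $\mathcal U$ be the set of $U\in L^\infty(0,1;\C^L)$ with $\norm{\dist(U,\cK)}_\infty<\eta_0$. For $U\in\mathcal U$ put $A(\theta)=\int_\theta^1\nu(U(\theta'))\,d\theta'$ and
\[
Y(\theta,r)=\bg(p,\omega,r)e^{-q\ell A(0)}+q\ell\int_0^\theta(\nu\bG)(U(\theta'),\omega,r)\,e^{-q\ell A(\theta')}d\theta',
\]
where $\ell$ and $\omega$ are evaluated at $(z,p)$. The contribution of one ray is
\[
\cF_p(z,U)=J(z,p)\int_0^\infty Y(1,r)\,dr .
\]
For a function $f$ on $\Omega$ or on $\Omega_\eps$ define
\[
\Phi(f)(z)=\int_{\p\Omega}\cF_p(z,f_{z,p})\,d\sigma(p),\qquad f_{z,p}(\theta)=f\big(p+\theta(z-p)\big).
\]
By Lemma \ref{geom}(iii) and the substitution $s=(1-\theta)\ell$, equation \eqref{IE} reads $m=\Phi(m)$.

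\begin{lem}\label{ray}
For $x\in\Omega$ and almost every $p$, the map $\cF_p$ is holomorphic on $\{|z-x|<\eps_0\delta(x)\}\times\mathcal U$. On this set $|\cF_p|\le CJ(x,p)$ and
\begin{equation}\label{DF}
D_U\cF_p(z,U)W=\ell(z,p)J(z,p)\int_0^1k_p(z,U,\theta)W(\theta)\,d\theta,\qquad|k_p|\le C .
\end{equation}
If $U_0$ takes values in $\cK$, $|z-x|\le\eps\delta(x)$, $\norm{U-U_0}_\infty\le\eta$, and $\eps+\eta$ is small, then
\begin{equation}\label{close}
|\cF_p(z,U)-\cF_p(x,U_0)|+\norm{D_U\cF_p(z,U)-D_U\cF_p(x,U_0)}\le C(\eps+\eta)J(x,p).
\end{equation}
The constants do not depend on $x$, $p$ or $U_0$.
\end{lem}

\begin{proof}
We have $\re(\ell A(\theta))\ge c|\ell|(1-\theta)$. Therefore $q|\ell|\int_0^1|e^{-q\ell A}|\,d\theta\le C$ and $|Y|\le C\Lambda(r)$. This proves the holomorphy and the first bound. Differentiation gives \eqref{DF} with
\begin{equation}\label{kernel}
k_p(z,U,\theta)=\int_0^\infty q(r)\Big[D_\xi(\nu\bG)(U(\theta),\omega,r)\,e^{-q\ell A(\theta)}-Y(\theta,r)\otimes D\nu(U(\theta))\Big]dr,
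\end{equation}
which is bounded by (H2). For $\norm W_\infty\le1$, the function
\[
(\zeta_1,\zeta_2)\longmapsto\cF_p\big(x+\zeta_1(z-x),\,U_0+\zeta_1(U-U_0)+\zeta_2W\big)
\]
is holomorphic and bounded by $CJ(x,p)$ for $|\zeta_1|<c/(\eps+\eta)$ and $|\zeta_2|<\eta_0/2$. Cauchy's inequalities yield \eqref{close}.
\end{proof}

We record two consequences. If $f^0,f^1:\Omega\to\cK$ are measurable, then \eqref{DF}, \eqref{polar} and the convexity of $\cK$ give, for every $x\in\Omega$,
\begin{equation}\label{realLip}
|\Phi(f^0)(x)-\Phi(f^1)(x)|\le C\int_\Omega\frac{|f^0-f^1|(x')}{|x-x'|^{d-1}}\,dx'\le C\norm{f^0-f^1}_{L^{2d}(\Omega)} .
\end{equation}
Next, the segment from $p$ to $z\in\Omega_\eps$ stays in $\Omega_\eps$, and its real part is the segment from $p$ to $x$. Since $\int J(x,p)\,d\sigma=|\Sp|$, we obtain for small $\eps+\eta$
\begin{equation}\label{complexLip}
f\in H_\eps,\ \ \norm{f-f^0}_\eps\le\eta\quad\Longrightarrow\quad
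\Phi(f)\in H_\eps,\ \ \norm{\Phi(f)-\Phi(f^0)}_\eps\le C(\eps+\eta).
\end{equation}

Now fix a measurable $m:\Omega\to\cK$. By \eqref{polar} and \eqref{DF}, the linearization of $\Phi$ at $m$ on the real domain is the integral operator $K$ with matrix kernel
\[
K(x,x')=|x-x'|^{1-d}\,k_p(x,m_{x,p},\theta),\qquad x'=p+\theta(x-p).
\]
In particular $|K(x,x')|\le C|x-x'|^{1-d}$, so $K$ maps $L^{2d}(\Omega)$ into $L^\infty(\Omega)$. The kernel need not be continuous, so we cannot deform the contour of integration exactly. The following lemma, proved in Section \ref{s3}, says that we can do so approximately.

\begin{lem}\label{key}
The map $x\mapsto K(x,\cdot)$ is continuous from $\Omega$ to $L^1(\Omega)$. Moreover there is a function $\beta(\eps)$, tending to $0$ as $\eps\to0$, such that
\begin{equation}\label{keyest}
\Big|\int_\Omega K(x,x')\big[w\big(x'+i\theta_x(x')y\big)-w(x')\big]dx'\Big|\le\beta(\eps)\norm w_\eps
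\end{equation}
for all $w\in H_\eps$ and all $x+iy\in\Omega_\eps$.
\end{lem}

With this lemma we can treat \eqref{IE} without smallness.

\begin{prop}\label{abstract}
Assume {\rm(H1)} and {\rm(H2)}, and let $m:\Omega\to\cK$ be measurable and satisfy \eqref{IE} almost everywhere. For every small $\eta>0$ there are $\eps>0$ and $f\in H_\eps$ such that, after $m$ is modified on a null set, $f|_\Omega=m$ and $\norm{f-m}_\eps\le\eta$.
\end{prop}

\begin{proof}
\textbf{Step 1. Holomorphic approximation.} Extend $m$ to $\R^d$ by a constant in $\cK$, and let $m_j$ be its convolution with the heat kernel at time $1/j$. Then $m_j$ is entire, it maps $\R^d$ into $\cK$, and $m_j\to m$ in $L^{2d}(\Omega)$. By \eqref{realLip}, $\Phi(m_j)\to\Phi(m)$ uniformly on $\Omega$. For fixed $j$ we have $|m_j(x+iy)-m_j(x)|\le C_j\eps$ on $\Omega_\eps$. So \eqref{complexLip} shows that for small $\eps$
\[
\Phi(m_j)\in H_\eps,\qquad|\Phi(m_j)(x+iy)-\Phi(m_j)(x)|\le C_j'\eps\quad\text{on }\Omega_\eps .
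\]
In particular $\Phi(m)$ is continuous. We may thus assume that $m$ is continuous and that $m=\Phi(m)$ everywhere. We have also shown that for every $\eta_1>0$, and all $\eps$ small enough in terms of $\eta_1$,
\begin{equation}\label{start}
\text{there is }f_0\in H_\eps\text{ with }\norm{f_0-m}_\eps\le\eta_1 .
\end{equation}

\textbf{Step 2. A corrected map.} For $w\in C_b(\Omega)$, let $P_hw$ be the convolution of $1_\Omega w$ with the heat kernel at time $h$. It is an entire function, and
\[
|P_hw(x+iy)|\le e^{|y|^2/(4h)}\norm w_\infty .
\]
By the first assertion of Lemma \ref{key}, the bounded family $\{Kw:\norm w_\infty\le1\}$ is equicontinuous on compact subsets of $\Omega$. As $h\to0$, the functions $(1-P_h)Kw$ therefore tend to zero uniformly on compact subsets, uniformly in $w$. Being bounded, they tend to zero in $L^{2d}(\Omega)$, again uniformly in $w$. It follows that $K(1-P_h)K\to0$ in the operator norm of $C_b(\Omega)$. We fix $h$ so that
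\[
B=K(1-P_h)\qquad\text{satisfies}\qquad\norm{B^2}\le1/16 .
\]
From now on $\eps$ is so small that $e^{\eps^2D^2/(4h)}\le2$.

Let $R$ denote restriction to $\Omega$. On $C_b(\Omega_\eps)$ we use the norm
\[
\norm w_*=\norm w_\eps+4\norm{BRw}_\infty .
\]
With $M=1+4\norm B$, it satisfies
\begin{equation}\label{star}
\norm w_\eps\le\norm w_*\le M\norm w_\eps,\qquad
\norm{BRw}_*\le\norm{BRw}_\infty+\tfrac14\norm w_\eps=\tfrac14\norm w_* .
\end{equation}
On the closed convex set $\mathcal B=\{f\in H_\eps:\norm{f-m}_\eps\le\eta\}$ define
\[
\Psi(f)=\Phi(\tilde f),\qquad\tilde f=f-P_h(Rf-m).
\]
We have $\tilde f\in H_\eps$ and $\norm{\tilde f-m}_\eps\le3\norm{f-m}_\eps$. By \eqref{complexLip},
\begin{equation}\label{Psi}
\Psi(f)\in H_\eps,\qquad\norm{\Psi(f)-m}_\eps\le C\big(\eps+\norm{f-m}_\eps\big).
\end{equation}

\textbf{Step 3. Contraction.} Let $f,f'\in\mathcal B$ and $w=f-f'$. Put $\tilde w=\tilde f-\tilde f'=w-P_hRw$, so that $\tilde w\in H_\eps$ and $\norm{\tilde w}_\eps\le3\norm w_\eps$. We integrate the derivative of $\Phi$ along the segment from $\tilde f'$ to $\tilde f$, and then use \eqref{close}, \eqref{polar} and \eqref{keyest} in turn. For $z=x+iy\in\Omega_\eps$ this gives
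\begin{align*}
\big(\Psi(f)-\Psi(f')\big)(z)
&=\int_{\p\Omega}D_U\cF_p(x,m_{x,p})\,\tilde w_{z,p}\,d\sigma(p)+O\big((\eps+\eta)\norm w_\eps\big)\\
&=\int_\Omega K(x,x')\,\tilde w\big(x'+i\theta_x(x')y\big)\,dx'+O\big((\eps+\eta)\norm w_\eps\big)\\
&=BRw(x)+O\big((\eps+\eta+\beta(\eps))\norm w_\eps\big).
\end{align*}
In view of \eqref{star}, for all sufficiently small $\eta$ and $\eps$,
\begin{equation}\label{contr}
\norm{\Psi(f)-\Psi(f')}_*\le\Big(\frac14+CM\big(\eps+\eta+\beta(\eps)\big)\Big)\norm{f-f'}_*\le\frac12\norm{f-f'}_* .
\end{equation}

Fix such an $\eta$, take $f_0$ from \eqref{start}, and put $f_{j+1}=\Psi(f_j)$. As long as $f_0,\dots,f_{j-1}$ lie in $\mathcal B$, estimates \eqref{Psi} and \eqref{contr} give
\[
\norm{f_j-m}_\eps\le\eta_1+2\norm{f_1-f_0}_*\le CM(\eps+\eta_1).
\]
We choose first $\eta_1$ and then $\eps$ so that the right side is at most $\eta$. All iterates then stay in $\mathcal B$, and they converge to some $f\in\mathcal B$ with $\Psi(f)=f$.

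\textbf{Step 4. The real trace.} The formula for $\Psi$ also makes sense on the ball $\{\norm{f'-m}_\infty\le\eta\}$ of $C_b(\Omega;\C^L)$, and $\Psi$ commutes with $R$. The computation of Step 3 holds on this ball with $y=0$, in which case neither holomorphy nor \eqref{keyest} is needed. So $\Psi$ has at most one fixed point there. Both $Rf$ and $m$ are fixed points, the latter because $\tilde m=m$. Hence $Rf=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi(v)=(1,v)\otimes(1,v)$ and $m=\int\phi F\,dv$. This is a bounded symmetric matrix, and it is positive definite wherever $\rho>0$. Since $\rho$ and $\rho T$ are bounded, so is $\nu$.

When $m$ is positive definite, so is its Schur complement $\rho\Theta$. The same holds for $\Sigma$, which is affine in $\lambda$, equals $\Theta$ at $\lambda=1$, and equals $((\operatorname{tr}\Theta)\mathrm{Id}-\Theta)/(d-1)$ at $\lambda=-1/(d-1)$. Thus $\rho$, $u$, $T$, $\Sigma^{-1}$ and $\nu$ are real analytic functions of $m$ on the cone of positive definite matrices.

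We first check that $c\le\rho_w\le C$ in case (b). The upper bound holds because the outgoing trace inherits the bound $C\jap v^{-N}$. For the lower bound, choose a set $E\subset\Omega$ of positive measure on which $m\ge c\,\mathrm{Id}$ and $\delta\ge c$. Then $(\nu G)(x',v)\ge c'$ for $x'\in E$ and $1\le|v|\le2$. We keep only this part of the source in \eqref{mild} and use polar coordinates centred at $p$. By \eqref{support},
\[
\int_{v\cdot n>0}F(p,v)\,v\cdot n\,dv\ge c''\int_E\frac{n(p)\cdot(p-x')}{|p-x'|^d}\,dx'\ge c''c\,|E|\,D^{-d}.
\]

In both cases the first term of \eqref{mild} now gives $F\ge c\exp(-C/|v|-C|v|^2)$. Hence $m$ takes values in a compact convex set $\cK=\{c\,\mathrm{Id}\le\xi\le C\,\mathrm{Id}\}$ of symmetric matrices. Multiplying \eqref{mild} by $\phi$ and integrating in $v$, we obtain \eqref{IE} with
\[
q(r)=\frac1r,\qquad\bG=r^{d-1}\phi(r\omega)\,G(\xi,r\omega),\qquad\bg=r^{d-1}\phi(r\omega)\,F(p,r\omega).
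\]
Here $G(\xi,\cdot)$ is the Gaussian built from the moments $\xi$, and $F(p,\cdot)$ is the Maxwellian \eqref{wall}.

If $\eta_0$ is small, then $\re(\omega\cdot\Sigma^{-1}\omega)\ge c$ and $\re(\omega\cdot\omega)\ge1/2$ on $\cK_0\times\Sp_0$. So (H1) holds, and (H2) holds with $\Lambda=Cr^{d-1}e^{-cr^2}$ because $d\ge2$. Proposition \ref{abstract} gives an extension $f\in H_\eps$ of $m$ with values close to $\cK$. By composition, $\rho$, $u$ and $T$ extend to elements of $H_\eps$. Any other polynomial moment is extended by $\Phi(f)$, with $\phi$ replaced by that polynomial in $\bG$ and $\bg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radiative}]
For $\re T>0$ we have $|B_r(T)|\le r^3/(e^{r\re(1/T)}-1)$. Hence $e(T)=|\Sp|\int_0^\infty Q(r)B_r(T)\,dr$ is holomorphic in $\re T>0$, and $e'>0$ on $(0,\infty)$. Its inverse $\xi\mapsto T(\xi)$ extends holomorphically to a neighbourhood of $\cK=[e(T_1),e(T_2)]$, with $\re(1/T(\xi))\ge c$.

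The second equation of \eqref{RT} says that $m=e(T)$ equals $\iint QI\,d\omega\,dr$. So $m$ solves \eqref{IE} with
\[
q=Q,\qquad\nu=a(T(\xi)),\qquad\bG=QB_r(T(\xi)),\qquad\bg=Qg .
\]
Assumptions (H1) and (H2) hold with $\Lambda=Cr^3/(e^{cr}-1)$, and Proposition \ref{abstract} applies.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{s3}

We prove the continuity of the kernel first. Then we prove \eqref{keyest} separately for $x$ near the wall and for $x$ in a compact set.

\smallskip
\textbf{Step 1. Continuity in $L^1$.} Equip $\p\Omega\times(0,1)$ with the measure $d\pi=(1-\theta)^{d-1}d\theta\,d\sigma$, and put $(X_xw)(p,\theta)=w(p+\theta(x-p))$. By \eqref{polar} we have $dx'=n(p)\cdot(p-x)\,d\pi$, and this density lies between $\delta(x)$ and $D$. Thus $X_x:L^1(\Omega)\to L^1(\pi)$ is an isomorphism, and the norms of $X_x$ and $X_x^{-1}$ are locally bounded in $x$.

The map $x\mapsto X_xw$ is continuous when $w\in C_c(\Omega)$, and hence by density for all $w\in L^1(\Omega)$. The identity
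\[
X_{x_j}^{-1}-X_x^{-1}=X_{x_j}^{-1}(X_x-X_{x_j})X_x^{-1}
\]
shows that $X_x^{-1}$ is strongly continuous as well.

Let $x_j\to x\in\Omega$ and write $b_x(p,\theta)=k_p(x,m_{x,p},\theta)$. Every subsequence has a further subsequence along which $X_{x_j}m\to X_xm$ almost everywhere. For almost every $p$, the corresponding functions $A$ then converge uniformly in $\theta$. Dominated convergence in \eqref{kernel} gives $b_{x_j}\to b_x$ almost everywhere. No continuity of $\bg$ in $p$ is needed, because $p$ is held fixed.

Since $|b_{x_j}|\le C$, the whole sequence converges in $L^1(\pi)$. So the uniformly bounded functions $X_{x_j}^{-1}b_{x_j}$ converge to $X_x^{-1}b_x$ in measure on $\Omega$. Finally,
\[
K(x,\cdot)=|x-\cdot\,|^{1-d}\,X_x^{-1}b_x ,
\]
and the first factor depends continuously on $x$ in $L^1(\Omega)$. This proves the first assertion.

\smallskip
For the remaining steps, fix $0<\tau<1/2$, let $\norm w_\eps\le1$, and denote by $\mathcal I$ the integral in \eqref{keyest}.

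\smallskip
\textbf{Step 2. The case $\delta(x)\le\tau^2$.} The points with $\delta(x')\le\tau$ contribute at most
\[
C\int_{\{\delta\le\tau\}}|x-x'|^{1-d}\,dx'\le C\,\big|\{x'\in\Omega:\delta(x')\le\tau\}\big|^{1/d}.
\]
Suppose that $\delta(x')>\tau$ and $y\ne0$. The disc $\{x'+\zeta y/|y|:\ |\zeta|<\eps\tau/2\}$ lies in $\Omega_\eps$, while $|\theta_x(x')y|\le\eps\tau^2$. By Schwarz's lemma,
\[
\big|w\big(x'+i\theta_x(x')y\big)-w(x')\big|\le4\tau .
\]
Hence
\begin{equation}\label{near}
|\mathcal I|\le C\,|\{\delta\le\tau\}|^{1/d}+C\tau .
\end{equation}

\smallskip
\textbf{Step 3. The case $\delta(x)\ge\tau^2$.} By Step 1, these kernels $K(x,\cdot)$ form a compact subset of $L^1(\Omega)$. So there is a finite family of matrix functions in $C_c^\infty(\Omega)$, depending on $\tau$ but not on $\eps$, such that each of these kernels is within $L^1$-distance $\tau$ of a member $\chi$ of the family. Replacing $K(x,\cdot)$ by $\chi$ changes $\mathcal I$ by at most $2\tau$.

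For $0\le s\le1$ let $Z_s(x')=x'+is\theta_x(x')y$. The points $Z_s(x')$ with $x'\in\operatorname{supp}\chi$ lie in a compact subset of $\Omega_\eps$. Since $w$ is holomorphic and $\theta_x$ is Lipschitz, the chain rule gives, for almost every $x'$,
\[
\p_s\big[w(Z_s)(1+is\,y\cdot\nabla\theta_x)\big]=i\,y\cdot\nabla_{x'}\big[\theta_x\,w(Z_s)\big].
\]
We multiply by $\chi$, integrate over $\Omega\times(0,1)$, and integrate by parts in $x'$. This yields
\[
\int\chi\,\big[w(Z_1)-w\big]\,dx'
=-i\int\chi\,w(Z_1)\,y\cdot\nabla\theta_x\,dx'
-i\int_0^1\!\!\int(y\cdot\nabla\chi)\,\theta_x\,w(Z_s)\,dx'\,ds .
\]
By Lemma \ref{geom}(iii), $|y\cdot\nabla\theta_x|\le|y|/\delta(x)\le\eps$. Also $|y|\le\eps D$. The right side is therefore at most $\eps(\norm\chi_{L^1}+D\norm{\nabla\chi}_{L^1})$ in modulus, and
\begin{equation}\label{far}
|\mathcal I|\le2\tau+C_\tau\,\eps .
\end{equation}

\smallskip
\textbf{Step 4. Conclusion.} Let $\beta(\eps)$ be the best constant in \eqref{keyest}. By \eqref{near} and \eqref{far},
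\[
\limsup_{\eps\to0}\beta(\eps)\le C\,|\{\delta\le\tau\}|^{1/d}+C\tau .
\]
The right side tends to zero with $\tau$, and the lemma follows.\qed

\section{Proofs of Proposition \ref{sharp} and Theorem \ref{evolution}}\label{s4}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $p=x-\ell\omega$ be the first boundary point on the backward ray, and set
\[
Sb(x)=\frac1{|\Sp|}\int_{\Sp}b(p)e^{-\ell}\,d\omega,\qquad
K_0w(x)=\frac1{|\Sp|}\int_{\Sp}\int_0^\ell e^{-s}w(x-s\omega)\,ds\,d\omega .
\]
Since $\int_0^\infty B_r(T)\,dr$ is proportional to $T^4$, the problem is equivalent to $T^4=S(T_w^4)+K_0(T^4)$. Both operators preserve positivity, $S1+K_01=1$, and $\norm{K_0}\le1-e^{-D}$ on $L^\infty$. For $T_w^4=1+b$ with $0\le b\le1$, the unique bounded solution is thus
\[
T^4=1+(1-K_0)^{-1}Sb\in[1,2].
\]

(i) Let $b$ be the indicator function of $\{p_d=0,\ p_1>0\}$, and write $T^4=1+Sb+K_0(T^4-1)$. In a convex domain the last term is the convolution of an integrable function with a bounded one, so it is continuous up to the boundary. For $x_d>0$ and $h\to0$, the value $Sb(hx)$ tends to the normalized solid angle under which the half-hyperplane $\{p_d=0,\ p_1>0\}$ is seen from $x$. Hence $T(hx)$ tends to a bounded non-constant function on $\{x_d>0\}$. By Theorem \ref{radiative}, all derivatives converge locally uniformly. The limit is not a polynomial, so for each $j\ge1$ one of its derivatives of order $j$ is nonzero somewhere. This proves (i).

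(ii) We have $Sb=\int P_0(\cdot,p)b(p)\,d\sigma$, where
\[
P_0(x,p)=|\Sp|^{-1}\,1_{\{(p,x]\subset\Omega\}}\,J(x,p)\,e^{-|x-p|}\le C|x-p|^{1-d}.
\]
So $(1-K_0)^{-1}S$ has the kernel $P(\cdot,p)=\sum_{j\ge0}K_0^jP_0(\cdot,p)$. The kernel of $K_0$ is at most $C|x-x'|^{1-d}$. Therefore each term of the series is $O(|x-p|^{1-d})$, and the terms with $j\ge d$ are bounded and decay geometrically. Hence $P(x,p)\le C|x-p|^{1-d}$.

If $x_j\to x$ in the shell, then $1_{\{[x_j,x']\subset\Omega\}}\to1_{\{[x,x']\subset\Omega\}}$ for almost every $x'$. By uniform integrability, $P(\cdot,p)-P_0(\cdot,p)=K_0P(\cdot,p)$ is continuous in $\Omega$. For $|p|=2$, however, $P_0(\cdot,p)$ jumps across the boundary of the shadow of the inner ball. For these $p$, the function $P(\cdot,p)$ has no continuous representative.

Suppose that $T$ were smooth for every admissible $T_w$. By linearity, $(1-K_0)^{-1}S$ would map $L^\infty(\p\Omega)$ into $C^\infty(\Omega)$, and it would do so continuously by the closed graph theorem. Let $\chi\in C_c^\infty(\Omega)$. Taking the Fourier transform in $x$, and then the supremum over $\norm b_\infty\le1$, we would get
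\[
\int_{\p\Omega}\big|\widehat{\chi P}(\xi,p)\big|\,d\sigma(p)\le C_\chi\jap\xi^{-d-1}.
\]
For almost every $p$, the function $\chi P(\cdot,p)$ would then have an integrable Fourier transform. Using countably many $\chi$, we would conclude that $P(\cdot,p)$ has a continuous representative for almost every $p$. This is a contradiction.
\end{proof}

For the evolution problem, causality takes the place of Lemma \ref{key}. We use Tonelli's approximation by a small delay.

\begin{proof}[Proof of Theorem \ref{evolution}]
Let $\phi$ and $m$ be as in the proof of Theorem \ref{main}. For unit vectors $(a_0,a')\in\R^{1+d}$, the integral of $\jap v^{-N}$ over $\{|a_0+a'\cdot v|<s\}$ tends to zero with $s$, uniformly in $(a_0,a')$. So assumption (i) implies that $m$ takes values in a set $\cK=\{c\,\mathrm{Id}\le\xi\le C\,\mathrm{Id}\}$. Choose $\eta_0$ so small that, for $\dist(\xi,\cK)<\eta_0$ and $|\im v|<\eta_0\jap{\re v}$, the following hold:
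\begin{itemize}
\item $\nu(\xi)$ is holomorphic, and bounded together with its derivative;
\item $\phi(v)G(\xi,v)$ and the product of $\phi$ with the Maxwellian \eqref{wall} are holomorphic, and bounded together with their first derivatives by $Ce^{-c|\re v|^2}$.
\end{itemize}

Let $\Gamma_t=(\{0\}\times\Omega)\cup((0,t)\times\p\Omega)$, with the measure $d\gamma=dp$ on the first part and $d\gamma=d\tau\,d\sigma(p)$ on the second. Let $F_b(\tau,p,v)$ denote the initial datum on the first part and the wall Maxwellian on the second. For $(\tau,p)\in\Gamma_t$ put
\[
v=\frac{z-p}{t-\tau},\qquad z(s)=p+(s-\tau)v,\qquad
\mathcal J(z)=\begin{cases}t^{-d},&\tau=0,\\ n(p)\cdot(p-z)\,(t-\tau)^{-d-1},&\tau>0.\end{cases}
\]
For $z=x\in\Omega$, convexity shows that $(\tau,p)\mapsto v$ is a bijection from $\Gamma_t$ onto $\R^d$ up to null sets, and $dv=\mathcal J(x)\,d\gamma$.

Let $\cD_t=\{x+iy:\ x\in\Omega,\ |y|<\eps\min(t,\delta(x))\}$, and take $z\in\cD_t$ and $\tau<s\le t$. With $\theta=(s-\tau)/(t-\tau)$ we have $\im z(s)=\theta y$, $s\ge\theta t$ and $\delta(\re z(s))\ge\theta\delta(x)$. Hence $z(s)\in\cD_s$. Using \eqref{support}, we also have
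\begin{equation}\label{vel}
|\im v|\le\eps\ \text{ if }\tau=0,\qquad|\im v|\le\eps|\re v|\ \text{ if }\tau>0,\qquad
|\mathcal J(z)-\mathcal J(x)|\le\eps\,\mathcal J(x).
\end{equation}

For $h\ge0$ set $t_h=\max(\tau,t-h)$ and $U(s)=f(s,z(s))$, and define
\begin{align*}
\Phi^h(f)(t,z)=\int_{\Gamma_t}\phi(v)\Big[&F_b(\tau,p,v)\,e^{-\int_\tau^{t_h}\nu(U)}\\
&+\int_\tau^{t_h}(\nu G)(U(s),v)\,e^{-\int_s^{t_h}\nu(U)}\,ds\Big]\mathcal J(z)\,d\gamma .
\end{align*}
The integrated equation says that $m=\Phi^0(m)$ at real points, and we take this formula as the definition of $m(t,x)$ at every point.

Suppose that for $s\le t-h$ the function $f(s,\cdot)$ is holomorphic on $\cD_s$ and satisfies $|f(s,z)-m(s,\re z)|\le\eta(s)\le\eta_0/2$. Then $\Phi^h(f)(t,\cdot)$ is holomorphic on $\cD_t$. We compare its integrand with that of $\Phi^0(m)(t,x)$ at the same point $(\tau,p)$, measuring the differences against the weight $\jap{\re v}^{2-N}\mathcal J(x)$. The integral of this weight is $\int\jap v^{2-N}dv<\infty$. By \eqref{vel}, and Cauchy's inequality for $F_0$, the changes in $v$ and $\mathcal J$ cost $C\eps$. Replacing $t_h$ by $t$ costs $Ch$, and replacing $f$ by $m$ costs $C\int\eta(s)\,ds$. Thus
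\begin{equation}\label{gron}
|\Phi^h(f)(t,z)-m(t,x)|\le C_1(\eps+h)+C_1\int_0^{(t-h)_+}\eta(s)\,ds .
\end{equation}

The value $\Phi^h(f)(t,\cdot)$ involves $f$ only at times up to $t-h$. We can therefore define $f^h=\Phi^h(f^h)$ successively on $(0,h]$, $(h,2h]$, and so on. Choose $\eps$ small, with $2C_1\eps e^{C_1t_*}\le\eta_0/2$, and let $0<h\le\eps$. By induction on the intervals, \eqref{gron} shows that $f^h(t,\cdot)$ is holomorphic on $\cD_t$ for all $t<t_*$, and that
\[
|f^h(t,z)-m(t,x)|\le C_1(\eps+h)e^{C_1t}\le\eta_0/2 .
\]
At real points the term $C_1\eps$ is absent from \eqref{gron}, and only real values of the argument of $f^h$ occur. Hence $|f^h(t,x)-m(t,x)|\le C_1he^{C_1t}$.

Fix $t$ and let $h\to0$. By Montel's theorem, $m(t,\cdot)$ has a holomorphic extension to $\cD_t$ with values within $\eta_0/2$ of $\cK$. So $\rho$, $u$ and $T$ have bounded holomorphic extensions to $\cD_t$, and Cauchy's inequalities give the stated estimate.
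\end{proof}

\end{document}
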